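\documentclass[twocolumn,prl,floatfix]{revtex4}
\usepackage{amsmath,amssymb,tikz,times}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Provable Error Thresholds for Color Codes on Subdivided Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the color code on a suitable periodic subdivision of the
triangular lattice has an error threshold $p_c\ge 0.1095$ for
independent bit and phase flips. This lies above the best numerical
values for the toric code, $0.1092212(4)$, and for the usual color
code, $0.10910(5)$. The proof maps the choice of lattice onto a
polarization problem and ends in one entropy inequality that can be
checked by hand. If the subdivision is replaced by a general self-dual
block, the threshold becomes strictly larger than the
Gilbert-Varshamov value $0.1100278\ldots$, while the code remains
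local in two dimensions and keeps its bitwise Clifford gates.
\end{abstract}

\maketitle

A quantum computer must store its data in an error-correcting code
\cite{shor,steane}, and it must process the data without removing this
protection. Topological codes \cite{kitaev,dennis} meet the first need
with local checks and a high threshold. Topological color codes (TCCs)
\cite{bombin} also help with the second, because every Clifford gate
can be applied qubit by qubit. It is therefore important to know how
much noise is compatible with such gates.

Katzgraber, Bombin and Martin-Delgado \cite{kbm} related the TCC on the
triangular lattice to a random 3-body Ising model. Their simulations
gave $p_c=0.109(2)$, indistinguishable from the toric code. A duality
approximation then gave $0.1097(1)$ for this lattice and $0.10925(5)$
for the union-jack lattice \cite{ohzeki}. Tensor-network decoding later
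gave $0.10910(5)$ for the triangular lattice \cite{chubb}, slightly
below the current value $0.1092212(4)$ for the square-lattice toric
code \cite{wan}. For the repeatedly concatenated Steane code, which can
be drawn as a TCC on a nonperiodic lattice, simulations give about
$0.1096$ \cite{fern}. None of these values is proved. Bounds derived
analytically \cite{wang,landahl} are far smaller, e.g., $0.0625$ in
Ref.~\cite{wang}.

All these estimates lie under the Gilbert-Varshamov, or hashing, value
$p_H=0.1100278\ldots$, at which the entropy of a bit flip is half a bit
\cite{calderbank,bennett}. To leading order, a replica argument assigns
the threshold $p_H$ to every self-dual family of zero rate
\cite{english}. Degenerate codes can pass $p_H$ \cite{dss}: stabilizer
codes reach $0.1127$ \cite{fernwhaley} and general codes reach $0.1464$
\cite{gauss}. However, those constructions are not self-dual and do not
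provide bitwise Clifford gates.

This leaves two questions. Can a TCC be more robust than the toric
code, and is $p_H$ a ceiling for codes with bitwise Clifford gates? We
prove the following.

\smallskip\noindent\textbf{Theorem 1.} {\em There is a periodic
3-colorable triangulation whose TCC has $p_c\ge0.1095$.}

\smallskip\noindent\textbf{Theorem 2.} {\em Replacing each qubit of the
triangular-lattice TCC by a suitable fixed self-dual block gives a
periodic, local, two-dimensional code with bitwise Clifford gates and
$p_c>p_H$.}

\smallskip
Theorem 1 concerns TCCs exactly as defined in Ref.~\cite{kbm}. Its
bound exceeds the direct numerical values \cite{chubb,wan} for both
standard codes, although it stays just short of the unproved estimates
$0.1096$ and $0.1097$. Theorem 2 exceeds these as well, but its block
is not a triangulation.

\paragraph*{Topological color codes.---}

Take a triangulated surface whose vertices are properly colored red,
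green and blue, and put a qubit on each triangle. We identify sets of
triangles with vectors in $\F^n$. The star $\partial v$ is the set of
triangles containing the vertex $v$. The checks are the products of
$X$, and of $Z$, over stars. Bit and phase flips occur independently
with probability $p$ and are corrected in the same way, so we consider
only the set $E$ of bit flips. The syndrome consists of the bits
$\partial v\cdot E$. A correction $E'$ with the same syndrome succeeds
if $E+E'$ is a sum of stars. The threshold $p_c$ is the supremum of the
rates at which some decoder succeeds with probability tending to one as
the lattice grows. A decoder for rate $p$ also serves for lower rates,
since it can add simulated errors.

A {\em block} is a subspace $\cS\subseteq\cS^\perp\subseteq\F^n$ that
supplies both the $X$ and the $Z$ checks. We denote its syndrome by $s$
and the all-ones vector by $\one$. We write $a\simeq a'$ when two bits
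differ by a function of $s$. Two kinds of blocks are needed.

An {\em odd} block has $\dim\cS=(n-1)/2$, so that
$\cS^\perp=\cS+\langle\one\rangle$. It encodes one qubit. Its error
rate $q$ is the probability of guessing $|E|\bmod2$ wrongly from $s$.
Bitwise Hadamard and CNOT gates act on it as the corresponding logical
gates. Moreover, $u\mapsto|u|/2\bmod 2$ is linear on $\cS$ and hence
equals $u\cdot u_0$ for some $u_0$. Therefore
$Z^{u_0}\,{\rm diag}(1,i)^{\otimes n}$ acts as the logical gate
${\rm diag}(1,\pm i)$, and the whole Clifford group is bitwise. A
planar TCC with three boundaries is an odd block, and so is its
concatenation with any odd block.

An {\em even} block has $\one\in\cS$ and $\dim\cS=n/2-1$. Then
$\cS^\perp/\cS$ has a basis $\xi,\zeta$ of even vectors with
$\xi\cdot\zeta=1$. The decoder has to guess two bits, $x=\xi\cdot E$
and $z=\zeta\cdot E$.

A 3-colored triangulated disk defines a block, spanned by the stars of
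its $I$ interior vertices. These stars have even sizes and even
overlaps. They are also independent. Indeed, the coefficients of a
relation sum to zero on every triangle, and so the value zero spreads
inward from the boundary. Each triangle has one vertex of each color,
which gives
\begin{equation}
\sum_{v\ \text{of a given color}}\partial v=\one .
\label{eq:color}
\end{equation}

If the boundary has three vertices, Euler's formula gives $n=2I+1$. The
block is odd, and we call it a {\em triangle block}. By
Eq.~\eqref{eq:color}, the star of each corner lies in $\one+\cS$.
Concatenating a TCC with a triangle block thus gives exactly the TCC on
the lattice in which every triangle is subdivided by that block.

If the boundary has four vertices, colored red, blue, red, blue, then
$n=2I+2$. We call this block a {\em quadrilateral}. By
Eq.~\eqref{eq:color}, $\one\in\cS$ and opposite corners have equal
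stars modulo $\cS$. The block is even, and we take $\xi$ and $\zeta$ to
be the stars of a red and of a blue corner.

\begin{figure}
\begin{tikzpicture}[scale=0.88,font=\small]
\coordinate (R) at (0,0); \coordinate (G) at (3,0);
\coordinate (B) at (1.5,2.6);
\coordinate (r) at (1.9,1.1); \coordinate (g) at (1.1,1.1);
\coordinate (b) at (1.5,0.4);
\fill[gray!25] (R)--(b)--(r)--(B)--cycle;
\draw (R)--(G)--(B)--cycle;
\draw (r)--(g)--(b)--cycle;
\draw (R)--(g)--(B)--(r)--(G)--(b)--cycle;
\node[below] at (R) {$R$}; \node[below] at (G) {$G$};
\node[above] at (B) {$B$};
\node at (2.08,1.2) {$r$}; \node at (0.92,1.2) {$g$};
\node at (1.5,0.18) {$b$}; \node at (0.2,2.6) {(a)};
\begin{scope}[shift={(4.2,1.3)}]
\fill[gray!25] (0,0)--(4,0)--(2,-1.3)--cycle;
\draw (0,0)--(4,0);
\foreach \i in {0,...,4} {\draw (2,1.3)--(\i,0)--(2,-1.3);}
\node[left] at (0,0) {$v_0$}; \node[right] at (4,0) {$v_m$};
\node[above] at (2,1.3) {$B$}; \node[below] at (2,-1.3) {$B'$};
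\node at (0.2,1.3) {(b)};
\end{scope}
\end{tikzpicture}
\caption{(a) The Steane code as a triangle block. Letters indicate
colors. The shaded star of $g$ is a quadrilateral. (b) The ladder,
drawn for $m=4$. Each shaded triangle is subdivided as in (a), and each
white triangle is a bare qubit.}
\label{fig:blocks}
\end{figure}

\paragraph*{Error correction.---}

We first show that one reliable even block is enough.

\smallskip\noindent\textbf{Lemma 1.} {\em Let $p\le1/8$, and suppose
that in some even block the pair $(x,z)$ can be guessed from $s$ with
failure probability $\delta\le10^{-5}$. Then there is an odd block
whose concatenation with the triangular-lattice TCC has $p_c\ge p$. If
the even block is a quadrilateral, the odd block is a triangle block.}

\smallskip
To see this, take the even block together with three copies of an odd
block of error rate $q$, and add the checks $(\xi\,|\,\one,\one,0)$ and
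$(\zeta\,|\,\one,0,\one)$. They are even and mutually orthogonal, and
counting dimensions shows that the result is an odd block.
Geometrically, the quadrilateral replaces the shaded region of
Fig.~\ref{fig:blocks}(a), and the three odd blocks fill the remaining
triangles. The new checks are the stars of $r$ and $b$.

Let $r_1,r_2,r_3$ be the errors made in guessing the parities of the
three copies. The new checks reveal $x+r_1+r_2$ and $z+r_1+r_3$, while
$|E|\simeq r_1+r_2+r_3$. If $(x,z)$ is guessed correctly and at most
one $r_i$ is nonzero, all the $r_i$ are found. The new error rate is
thus at most $3q^2+\delta$. Starting from a bare qubit with $q\le1/8$,
four rounds give $q<0.047$, $0.0067$, $1.5\times10^{-4}$ and finally
$q<10^{-4}$.

After these blocks are decoded, the outer TCC sees independent errors
$E$ of rate $q<10^{-4}$. We finish with the standard cluster argument
\cite{dennis,kovalev}. Choose a correction $E'$ of minimum weight, and
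call two triangles adjacent if they share a vertex. Each connected
component of $E+E'$ has trivial syndrome. By minimality, at least half
of it lies in $E$. Failure requires a component of size $\ell\ge d$,
where $d$ is the code distance. A triangle has at most 12 neighbors, so
it belongs to at most $(12e)^\ell$ connected sets of size $\ell$. For
an outer code of $N$ qubits,
\begin{equation}
P_{\rm fail}\le N\sum_{\ell\ge d}\bigl(24e\sqrt q\,\bigr)^{\ell}
\le 3N(2/3)^{d}.
\end{equation}
Since $d$ grows as $\sqrt N$, both on the torus and in the plane, this
proves Lemma 1.

\paragraph*{Mapping to a polarization problem.---}

We measure entropies in nats and write $h$ for the binary entropy.

\smallskip\noindent\textbf{Lemma 2.} {\em If some quadrilateral
satisfies
\begin{equation}
H(x|s)+H(z|s)<\ln2 ,
\label{eq:criterion}
\end{equation}
then there are quadrilaterals with arbitrarily small $\delta$.}

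\smallskip
We use Ar{\i}kan's source polarization theorem \cite{arikan}. Let
$W=(a|s)$ be a bit with side information. From two independent copies
form
\begin{equation*}
W^-=(a_1+a_2\,|\,s_1,s_2),\quad W^+=(a_1\,|\,s_1,s_2,a_1+a_2).
\end{equation*}
Iterating along a word $\sigma\in\{+,-\}^l$ defines $W^\sigma$. The
theorem states that, for $0<\epsilon<\ln2$, the fraction of words with
$H(W^\sigma)<\epsilon$ tends to $1-H(W)/\ln2$ as $l\to\infty$.

Glue two copies of a quadrilateral along the two sides that meet at a
red corner. The result is again a quadrilateral. The glued corner has
become an interior vertex, whose check reveals $x_1+x_2$. The new bits
are $x\simeq x_1$ and $z\simeq z_1+z_2$. Thus $W_x=(x|s)$ undergoes the
operation $+$ and $W_z=(z|s)$ undergoes $-$. Gluing at a blue corner
exchanges these roles. After $l$ gluings prescribed by $\sigma$,
\begin{equation}
H(x|s)\le H(W_x^{\sigma}),\qquad H(z|s)\le H(W_z^{-\sigma}),
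\end{equation}
because each right-hand side uses only part of the syndrome. No
independence between $x$ and $z$ is assumed. By
Eq.~\eqref{eq:criterion}, the limiting fractions of good words for $x$
and for $z$ add up to more than one. For large $l$, some $\sigma$
therefore makes both entropies smaller than $\epsilon$. The error
probability of the best guess of a bit is at most its conditional
entropy divided by $2\ln2$. Lemma 2 follows.

This counting is the one behind quantum polar codes
\cite{renes,goswami}. Treating a quadrilateral as one surface-code
qubit extends the known relation between the four-qubit code and TCCs
\cite{bravyi,criger}.

\paragraph*{The Steane ladder.---}

It remains to find a quadrilateral that obeys Eq.~\eqref{eq:criterion}
at a high error rate. The usual way to gain on hashing is a repetition
code \cite{dss,fernwhaley}. Its two-qubit checks are of no use in a
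self-dual code, where they merely decouple a pair of qubits. We instead
pair each bare qubit with a Steane triangle, which is either very
reliable or very noisy, depending on its syndrome. Loosely speaking,
bare qubits with reliable partners then form a repetition code, and the
others form its dual.

The quadrilateral is shown in Fig.~\ref{fig:blocks}(b). A path
$v_0,\dots,v_m$, with $m$ even, is colored alternately red and green
and is joined to two blue vertices $B$ and $B'$. Rung $i$ consists of
the bare triangle $v_{i-1}v_iB$ and of the triangle $v_{i-1}v_iB'$,
subdivided into the Steane code.

Put $t=1-2p$. The check space of the Steane code has seven words of
weight four. Expanding in its characters, the trivial syndrome has
probability $(1+7t^4)/8$, and $(-1)^{|E|}$ has expectation
$(t^7+7t^3)/8$ on that event. For each of the other seven syndromes
these numbers are $(1-t^4)/8$ and $(t^7-t^3)/8$. Let $\tau=0$ for the
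trivial syndrome and $\tau=1$ otherwise. Type $\tau$ has probability
$w_\tau$, and the error $f$ in the guessed parity has bias
$b_\tau=\langle(-1)^f\rangle$, where
\begin{align}
w_0&=\tfrac18(1+7t^4), & b_0&=t^3\,\frac{7+t^4}{1+7t^4},\nonumber\\
w_1&=\tfrac78(1-t^4), & b_1&=t^3 .
\end{align}

Let $e_i$ be the error on the bare qubit of rung $i$, and put
$y_i=e_i+f_i$. The check at $v_i$ reveals $y_i+y_{i+1}$, and
\begin{equation}
x\simeq y_1,\qquad z\simeq e_1+\dots+e_m .
\end{equation}
Use the sign $+$ for $y_i=0$ and $-$ for $y_i=1$. The probability of
$(\tau,\pm)$ on one rung, and the conditional mean of $(-1)^{e_i}$, are
\begin{equation}
P_{\tau\pm}=w_\tau\frac{1\pm tb_\tau}{2},\qquad
M_{\tau\pm}=\frac{t\pm b_\tau}{1\pm tb_\tau}.
\end{equation}
We also define $c_\tau=2\sqrt{P_{\tau+}P_{\tau-}}$ and
$\lambda_\tau=\ln(P_{\tau+}/P_{\tau-})$. The syndrome fixes the types
and leaves two candidates, $y$ and its complement $\bar y$. Write $P_y$
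and $M_y$ for the products of the rung quantities, with the types
understood. We bound the two entropies with Fourier and moment
expansions of the kind used in classical coding theory \cite{ru}.

For $x$, let $\psi(\Lambda)=\cosh(\Lambda/2)\,h[1/(1+e^\Lambda)]$. Each
syndrome contributes $2\sqrt{P_yP_{\bar y}}\,\psi(\Lambda_y)$ to the
entropy, where $\Lambda_y=\sum_i(-1)^{y_i}\lambda_{\tau_i}$. Hence
\begin{equation}
H(x|s)=\sum_{\tau,y}\sqrt{P_yP_{\bar y}}\;\psi(\Lambda_y).
\label{eq:Hx}
\end{equation}
The function $\psi$ is the even part of
$e^{-\Lambda/2}\ln(1+e^\Lambda)$. For $0<{\rm Re}\,a<1$ one has
$\int e^{-a\Lambda}\ln(1+e^\Lambda)\,d\Lambda=\pi/(a\sin\pi a)$. Taking
$a=1/2+i\omega$ and inverting the Fourier transform gives
\begin{equation*}
\psi(\Lambda)=\!\int\!\kappa(\omega)e^{i\omega\Lambda}d\omega,\quad
\kappa(\omega)=\frac{1}{(1+4\omega^2)\cosh\pi\omega}.
\end{equation*}
Because $\psi>0$, Poisson summation yields the inequality
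\begin{equation*}
\psi(\Lambda)\le\sum_{j\in\mathbb Z}\psi(\Lambda+10\pi j)
=\frac15\sum_{k\in\mathbb Z}\kappa(k/5)\,e^{ik\Lambda/5}.
\end{equation*}
Inserted into Eq.~\eqref{eq:Hx}, each term factorizes over the rungs.
With
$\Phi(\omega)=c_0\cos\lambda_0\omega+c_1\cos\lambda_1\omega$ we obtain
\begin{equation}
H(x|s)\le\frac15\sum_{k\in\mathbb Z}\kappa(k/5)\,\Phi(k/5)^m .
\label{eq:boundx}
\end{equation}

For $z$, let $\rho$ be the posterior probability of $y$. Up to a known
sign, the conditional mean of $(-1)^z$ is
$M=\rho M_y+(1-\rho)M_{\bar y}$, and
\begin{equation}
\ln2-H(z|s)=\sum_{j\ge1}\frac{\langle M^{2j}\rangle}{2j(2j-1)} .
\label{eq:series}
\end{equation}
Abbreviate $u=M_y$ and $v=M_{\bar y}$. The convex function $M^{2j}$
lies above its tangents at $u$ and at $v$. Averaging the two tangents
with weights $\rho$ and $1-\rho$ gives
\begin{align}
M^{2j}\ge{}&\rho u^{2j}+(1-\rho)v^{2j}\nonumber\\
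&-2j\rho(1-\rho)(u^{2j-1}-v^{2j-1})(u-v).
\end{align}
Now $(u^{2j-1}-v^{2j-1})(u-v)\le2(u^{2j}+v^{2j})$ and
$\rho(1-\rho)\le\frac12\sqrt{\rho(1-\rho)}$. Multiplying by
$P_y+P_{\bar y}$ and summing over syndromes, we find
\begin{equation*}
\langle M^{2j}\rangle\ge\sum_{\tau,y}
\Bigl(P_y-2j\sqrt{P_yP_{\bar y}}\Bigr)M_y^{2j}
=\nu_j^m-2j\alpha_j^m ,
\end{equation*}
where
\begin{equation}
\nu_j=\sum_{\tau,\pm}P_{\tau\pm}M_{\tau\pm}^{2j},\qquad
\alpha_j=\frac12\sum_{\tau,\pm}c_\tau M_{\tau\pm}^{2j}.
\end{equation}
All terms of Eq.~\eqref{eq:series} are nonnegative. Keeping the first
three,
\begin{equation}
\ln2-H(z|s)\ge\frac{\nu_1^m}{2}+\frac{\nu_2^m}{12}+\frac{\nu_3^m}{30}
-\alpha_1^m-\frac{\alpha_2^m}{3}-\frac{\alpha_3^m}{5}.
\label{eq:boundz}
\end{equation}

\begin{table}
\caption{Top: rung parameters at $t=0.781$, rounded to six decimals.
Bottom: upper bounds for the leading terms of Eq.~\eqref{eq:boundx}.
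All values of $\Phi$ listed are positive.\label{tab:numbers}}
{\footnotesize
\begin{tabular*}{\columnwidth}{@{\extracolsep{\fill}} l r r}
\hline\hline
 & $\tau=0$ & $\tau=1$\\
\hline
$w_\tau$ & $0.450546$ & $0.549454$\\
$b_\tau$ & $0.974344$ & $0.476380$\\
$P_{\tau+}$ & $0.396697$ & $0.376940$\\
$P_{\tau-}$ & $0.053849$ & $0.172514$\\
$M_{\tau+}$ & $0.996809$ & $0.916422$\\
$M_{\tau-}$ & $-0.808847$ & $0.485105$\\
$c_\tau$ & $0.292312$ & $0.510010$\\
$\lambda_\tau$ & $1.996998$ & $0.781606$\\
\hline
\end{tabular*}
\begin{tabular*}{\columnwidth}{@{\extracolsep{\fill}} l r r r}
$\omega$ & $\Phi$ & $\kappa$ & $\kappa\,\Phi^{16}$\\
\hline
$0$   & $0.80233$ & $1$       & $0.0294883$\\
$0.2$ & $0.77310$ & $0.71603$ & $0.0116602$\\
$0.4$ & $0.68920$ & $0.32108$ & $0.0008321$\\
$0.6$ & $0.56140$ & $0.12166$ & $0.0000119$\\
$0.8$ & $0.40570$ & $0.04530$ & $0.0000001$\\
\hline\hline
\end{tabular*}}
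\end{table}

\paragraph*{Error threshold.---}

We take $p=0.1095$, so that $t=0.781$, and $m=16$. The ladder then has
128 qubits. Table~\ref{tab:numbers} lists the values of the closed
formulas above and the terms of Eq.~\eqref{eq:boundx} with $|k|\le4$.

For $1\le\omega\le3$ we have $|\cos\lambda_1\omega|<0.71$, so that
$|\Phi|<0.6545$ and $\Phi^{16}<0.00114$. For every $\omega$,
$\Phi^{16}<0.03$. From
$\kappa(\omega)\le2e^{-\pi\omega}/(1+4\omega^2)$ and a geometric
series,
\begin{equation*}
\sum_{k\ge5}\kappa(k/5)<0.0371,\qquad
\sum_{k\ge16}\kappa(k/5)<5\times10^{-6}.
\end{equation*}
The terms with $k\ge5$ thus sum to less than $4.3\times10^{-5}$, and
\begin{equation}
H(x|s)<\tfrac15\,(0.0294883+2\times0.0125473)<0.01092 .
\label{eq:numx}
\end{equation}

The same table gives $\nu_1>0.78655$, $\nu_2>0.6901$ and
$\nu_3>0.6297$. Their sixteenth powers exceed $0.021459$, $0.002646$
and $0.000611$. It also gives $\alpha_1<0.5151$ and
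$\alpha_3\le\alpha_2<0.401$, so the subtracted terms in
Eq.~\eqref{eq:boundz} total less than $2.5\times10^{-5}$. Therefore
\begin{equation}
\ln2-H(z|s)>0.010970-0.000025>0.01094 .
\label{eq:numz}
\end{equation}

Equations \eqref{eq:numx} and \eqref{eq:numz} establish
Eq.~\eqref{eq:criterion}. Lemmas 2 and 1 then supply a finite triangle
block. Subdividing every triangle of the triangular lattice by this
block gives a periodic 3-colorable triangulation with $p_c\ge0.1095$.
This proves Theorem 1.

\paragraph*{Beyond the Gilbert-Varshamov value.---}

For Theorem 2 we drop planarity inside the even block and exploit the
degeneracy of one long check. Single parity checks are known to improve
hashing rates for biased noise \cite{kann}. Here we show that, with the
same check used for $X$ and $Z$, they also raise the threshold for
unbiased noise.

Consider a group of $w=100$ qubits with the single check $\one$. Let
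$\bar E=\{E,E+\one\}$ be the error class and $s=|E|\bmod2$. Since $s$
is a function of $\bar E$, the entropy left after measuring it is
\begin{equation}
\eta=H(\bar E|s)=w\,h(p)-H(E|\bar E)-H(s).
\end{equation}
If $|E|=w/2$, the two members of $\bar E$ are equally likely. Using
$\binom{w}{w/2}\ge2^w/\sqrt{2w}$, we get
$H(E|\bar E)\ge\ln2\,(1-t^2)^{w/2}/\sqrt{2w}$. The bit $s$ has bias
$t^w$, so the series in Eq.~\eqref{eq:series} gives
$H(s)\ge\ln2\,(1-t^{2w})$. At $p=p_H$ we have $h(p)=\frac12\ln2$, and
hence
\begin{equation}
\frac{\eta}{\ln2}\le\frac w2-1+t^{2w}-\frac{(1-t^2)^{w/2}}{\sqrt{2w}} .
\end{equation}
There $t<0.78$, so $\sqrt{1-t^2}/t^2>1.028$. Moreover
$1.028^{100}>15>\sqrt{200}$. The last term therefore outweighs
$t^{2w}$. By continuity we can fix a rate $p\in(p_H,1/8]$ and a number
$\eta'$ with
\begin{equation}
\eta<\eta'<(w/2-1)\ln2 .
\label{eq:gain}
\end{equation}

We now apply hashing \cite{bennett} within the class of self-dual
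codes. Take $N$ such groups, and let $\mathcal R$ be the span of their
$N$ checks. On $V=\mathcal R^\perp/\mathcal R$ the dot product is a
nondegenerate alternating form, and $\dim V=2D$ with $D=(w/2-1)N$.
Choose uniformly an isotropic subspace $U\subset V$ of dimension $D-1$.
Its preimage $\cS$ contains $\one$ and has dimension $wN/2-1$, so it is
an even block. The symplectic group is transitive on nonzero vectors.
A given nonzero element of $V$ is thus orthogonal to $U$ with
probability
\begin{equation}
(2^{D+1}-1)/(2^{2D}-1)\le2^{1-D}.
\end{equation}

By the law of large numbers, the $N$ group parities determine a list of
at most $e^{N\eta'}$ classes modulo $\mathcal R$, all with those
parities, which contains the true class with probability $1-o(1)$.
Every other class in the list differs from the true one by a nonzero
element of $V$. The probability that one of them has the same
$\cS$-syndrome is at most $e^{N\eta'}2^{1-D}$, which tends to zero by
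Eq.~\eqref{eq:gain}. The true class determines $x$ and $z$. For large
$N$, some $U$ therefore has $\delta\le10^{-5}$, and Lemma 1 gives
$p_c\ge p>p_H$. The odd block has a fixed size, so the concatenated
code is periodic and has local checks of bounded weight. Its planar
version is itself an odd block and has bitwise Clifford gates. This
proves Theorem 2.

\paragraph*{Conclusions.---}

We have proved that a periodic TCC corrects independent bit and phase
flips at all rates up to $0.1095$, with a failure probability that is
exponentially small in the linear size. Given the numerical threshold
of the square-lattice toric code, a color code can thus be strictly
more robust than that code. In the language of Ref.~\cite{kbm}, the
random 3-body Ising model on our lattice is still ordered at $p=0.1095$
on the Nishimori line. We have also shown that $p_H$ does not bound the
threshold of two-dimensional codes with bitwise Clifford gates.

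Both results are existence statements. The unit cells are finite, but
we have not bounded their size, and the excess over $p_H$ certified by
our argument is minute. Syndrome measurements were assumed perfect. A
comparable rigorous bound for the undivided triangular lattice is still
missing, and it remains open whether a true triangulation can pass
$p_H$.

\end{document}
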